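\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\essinf}{essinf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the hair-trigger effect\\ for nonlocal monostable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkelshtein and Tkachov studied a class of monostable equations on $\X$ with nonlocal diffusion and a possibly nonlocal reaction. They showed that every nontrivial solution lying between the equilibria $0$ and $\theta$ tends to $\theta$, locally uniformly in a frame that moves with the mean drift of the diffusion. We give a short self-contained proof of this theorem and of its counterpart for kernels without a first moment. The proof rests on one comparison with a linear equation and on the weak law of large numbers. It does not use the theory of spreading speeds.

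\textbf{Keywords:} hair-trigger effect, nonlocal diffusion, nonlocal reaction, monostable equation, compound Poisson process

\textbf{2020 Mathematics Subject Classification:} 35B40, 35K57, 45K05, 47G20
\end{abstract}

\section{Introduction}

This note concerns the long-time behavior of solutions to
\begin{equation}\label{eq:basic}
\frac{\partial u}{\partial t}=\ka\,a*u-mu-u\,Gu,\qquad u(\cdot,0)=u_0,
\end{equation}
on $\X$, $d\geq1$. The constants $\ka$ and $m$ are positive, $a$ is a probability density on $\X$, the convolution is taken in space, and $G$ is an operator on bounded functions which may be nonlinear and nonlocal. In population models the three terms on the right stand for birth with dispersal, natural death, and death by competition. With $\beta:=\ka-m$, the equation takes the reaction-diffusion form
\begin{equation}\label{eq:RD}
\frac{\partial u}{\partial t}=Lu+u(\beta-Gu),\qquad Lu:=\ka\,a*u-\ka u.
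\end{equation}
We consider the monostable case, with an unstable equilibrium $0$ and a stable equilibrium $\theta>0$. One speaks of the \emph{hair-trigger effect} when every nontrivial initial condition between $0$ and $\theta$, however small, produces a solution that tends to $\theta$ locally uniformly.

For the Laplacian in place of $L$ and a local reaction, the effect goes back to Kanel \cite{Kan} and to Aronson and Weinberger \cite{AW}. For nonlocal diffusion with a local reaction, it was studied on the line by Lutscher, Pachepsky and Lewis \cite{LPL}, and for radial kernels in $\X$ by Alfaro \cite{Alf}. Finkelshtein and Tkachov \cite{FT} obtained it for anisotropic kernels and nonlocal reactions, in the frame moving with the velocity $\m=\ka\int y\,a(y)\,dy$. Later work on asymmetric kernels includes the compactly supported sub-solutions of Xu, Li and Ruan \cite{XLR} on the line, and the description of the spreading set in $\X$ by Guo, Li and Liu \cite{GLL} for kernels with an exponential moment. Both papers treat local reactions. We know of no earlier proof, other than that of \cite{FT}, which covers the general case.

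The proof in \cite{FT} starts from Weinberger's spreading theorem for monotone recursions \cite{Wei}. To apply it, one has to show that $t\m$ is an interior point of the spreading set of the time-$t$ map, and then to pass from discrete to continuous time. That theorem also asks for an initial condition which is bounded below on a large ball. This restriction is removed, following \cite{FKT}, by means of a Gaussian sub-solution and a kernel estimate from \cite{BCF}.

None of these steps is needed here. We use instead the inequality
\begin{equation}\label{eq:keyintro}
u(\cdot,s+t)\geq e^{tL}\min\bigl\{e^{\gamma t}u(\cdot,s),\,q\bigr\},\qquad s,t\geq0,
\end{equation}
where $\gamma$ and $q$ are positive constants. At time $s=\eps t$, the solution is at least of order $e^{-C\eps t}$ on a ball whose radius is proportional to $t$. For small $\eps$ the factor $e^{\gamma t}$ outweighs this loss, so the minimum in \eqref{eq:keyintro} equals $q$ on the whole ball. By the law of large numbers, $e^{tL}$ moves the ball by $t\m$ and blurs it only over a distance $o(t)$. Thus $u$ stays above a fixed positive level in the moving frame. The variation-of-constants formula then shows that any such level below $\theta$ can be raised.

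Several ingredients are borrowed. Truncating the data so that a solution of a linear equation becomes a sub-solution is a device used by Cabr\'e and Roquejoffre \cite{CR} for fractional diffusion, where it is iterated over time steps of fixed length. Raising a positive lower limit to the equilibrium is a standard argument for integral equations, in the manner of Diekmann \cite{Die} and Thieme \cite{Thi}. The study of fronts through limit theorems for the underlying process is associated with Freidlin \cite{Fre}. What we add is the splitting of time into $\eps t$ and $t$. With it, two applications of \eqref{eq:keyintro} suffice, with no iteration and no explicit barrier, and the first moment of $a$ enters only through the weak law of large numbers.

Section~\ref{sec:results} contains the assumptions and the two theorems. In Sections~\ref{sec:exist} and~\ref{sec:comparison} we include the standard proofs of well-posedness and comparison, so that no result of \cite{FT} is used. The theorems are proved in Section~\ref{sec:ht}.

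\section{Assumptions and main results}\label{sec:results}

Throughout, $E$ is one of three spaces: $L^\infty(\X)$, its subspace $C_b(\X)$ of continuous functions, or its subspace $C_{ub}(\X)$ of uniformly continuous functions. The norm is written $\|\cdot\|$. Inequalities between functions are understood almost everywhere, and $\wedge$, $\vee$ denote the pointwise minimum and maximum. We put
\[
E_r^+:=\{v\in E: 0\leq v\leq r\},\qquad (T_yv)(x):=v(x-y).
\]
The closed ball of radius $R$ about $x$ is $B_R(x)$, and $B_R:=B_R(0)$. Locally uniform convergence means convergence in $L^\infty(B_R)$ for every $R>0$. By a solution to \eqref{eq:basic} we mean a continuously differentiable map $t\mapsto u(t)=u(\cdot,t)$ from $[0,\infty)$ to $E$ that satisfies the equation.

The hypotheses and their numbering are those of \cite{FT}. The first four are standing assumptions: there exist $\theta>0$, $l_\theta>0$ and $p\geq0$ such that $G$ maps $E_\theta^+$ to $E$ and, for all $v,w\in E_\theta^+$,
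\begin{gather}
\beta=\ka-m>0,\tag{A1}\label{A1}\\
0=G0\leq Gv\leq G\theta=\beta,\tag{A2}\label{A2}\\
\|Gv-Gw\|\leq l_\theta\|v-w\|,\tag{A3}\label{A3}\\
v\leq w\ \Longrightarrow\ \ka\,a*v-v\,Gv+pv\leq\ka\,a*w-w\,Gw+pw.\tag{A4}\label{A4}
\end{gather}
They guarantee that each $u_0\in E_\theta^+$ gives rise to a unique solution with values in $E_\theta^+$ (Proposition~\ref{prop:exist}). The next four say that $a$ is nondegenerate, that $G$ is locally continuous and translation invariant, and that no constant between $0$ and $\theta$ is an equilibrium:
\begin{gather}
a\geq\varrho\ \text{ on } B_\varrho\ \text{ for some }\varrho>0,\tag{A5}\label{A5}\\
v_n\to v\ \text{ locally uniformly in }E_\theta^+\ \Longrightarrow\ Gv_n\to Gv\ \text{ locally uniformly},\tag{A6}\label{A6}\\
T_yGv=GT_yv,\qquad v\in E_\theta^+,\ y\in\X,\tag{A7}\label{A7}\\
Gr<\beta\ \text{ for every constant } r\in(0,\theta).\tag{A8}\label{A8}
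\end{gather}
Note that $Gr$ is itself a constant, by \eqref{A7}. Finally, if
\begin{equation}\tag{A9}\label{A9}
\int_\X|y|\,a(y)\,dy<\infty,
\end{equation}
then the drift $\m:=\ka\int_\X y\,a(y)\,dy\in\X$ is defined.

We call $u_0$ \emph{nontrivial} if $u_0\geq\delta$ on $B_\delta(x_0)$ for some $\delta>0$ and $x_0\in\X$. For a continuous $u_0\geq0$ this just means $u_0\not\equiv0$. In the statements below, $K\subset\X$ is an arbitrary nonempty compact set. If $E=L^\infty(\X)$ it is taken to have positive measure, and otherwise $\essinf$ is read as the minimum.

\begin{thm}[{\cite[Theorem 2.5]{FT}}]\label{thm:main}
Assume \eqref{A1}--\eqref{A9}. If $u_0\in E_\theta^+$ is nontrivial, then the solution to \eqref{eq:basic} satisfies
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\essinf_{x\in K}u(x+t\m,t)=\theta.
\end{equation}
\end{thm}

\begin{rem}
The statement in \cite{FT} has one more hypothesis, labeled (A10). It asks for constants $\delta>0$, $q_0\geq0$ and a smooth bounded $b\geq0$ such that $a-b\geq\delta\1_{B_\delta}$ and $v\,Gv\leq\ka\,b*v+q_0v$ on $E_\theta^+$. We do not use it. In fact it follows from \eqref{A2} and \eqref{A5}, with $b=0$, $q_0=\beta$ and $\delta=\varrho$.
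\end{rem}

Kernels without a first moment are treated in \cite{FT} by approximation from below, under the following condition:
\begin{equation}\tag{A11}\label{A11}
\begin{gathered}
\text{for each $n\in\N$ there are a probability density $a_n$, an operator $G_n$,}\\
\text{and constants $\ka_n>0$, $\theta_n\in(0,\theta]$ with $\theta_n\geq\theta-\tfrac1n$,}\\
\text{which satisfy \eqref{A1}--\eqref{A9} in place of $a,G,\ka,\theta$, and}\\
\ka_n\,a_n*v-v\,G_nv\leq\ka\,a*v-v\,Gv,\qquad v\in E_{\theta_n}^+.
\end{gathered}
\end{equation}
We then write $\m_n:=\ka_n\int_\X y\,a_n(y)\,dy$.

\begin{thm}[{\cite[Theorem 2.7]{FT}}]\label{thm:approx}
Assume \eqref{A11}, in addition to the standing assumptions \eqref{A1}--\eqref{A4}. If $u_0\in E_\theta^+$ is nontrivial, then, for every $n\in\N$,
\[
\theta-\frac1n\leq\liminf_{t\to\infty}\essinf_{x\in K}u(x+t\m_n,t)\leq\limsup_{t\to\infty}\essinf_{x\in K}u(x+t\m_n,t)\leq\theta.
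\]
Consequently, if $\m_n=\widetilde\m$ for all large $n$, then \eqref{eq:main} holds with $\widetilde\m$ in place of~$\m$.
\end{thm}

For even kernels our proof needs neither \eqref{A9} nor \eqref{A11}; see Remark~\ref{rem:even}.

\subsection*{Examples}
We recall two cases from \cite{FT}. In both, \eqref{A1} and \eqref{A5} are assumed.

\begin{exmp}[Local reaction]
Let $Gv=g(v)$, where $g$ is Lipschitz on $[0,\theta]$, $g(0)=0$, $g(\theta)=\beta$, and $0\leq g<\beta$ on $(0,\theta)$. Then \eqref{A1}--\eqref{A8} hold with $p=\beta+\theta l_\theta$.
\end{exmp}

\begin{exmp}[Nonlocal competition]
Let $Gv=\ka^-a^-*v$, where $\ka^->0$ and $a^-$ is a probability density with $\beta a^-\leq\ka a$. Then \eqref{A1}--\eqref{A8} hold with $\theta=\beta/\ka^-$ and $p=\beta$.
\end{exmp}

\section{Existence and uniqueness}\label{sec:exist}

Put $\lambda:=m+p>0$ and
\[
Mv:=\ka\,a*v-v\,Gv+pv,\qquad v\in E_\theta^+,
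\]
so that \eqref{eq:basic} reads $u'=Mu-\lambda u$. By \eqref{A4}, $M$ preserves order. By \eqref{A2} and \eqref{A3}, it is Lipschitz with the constant $\Lambda:=\ka+p+\beta+\theta l_\theta$, and
\begin{equation}\label{eq:Mbounds}
0=M0\leq Mv\leq M\theta=\lambda\theta,\qquad v\in E_\theta^+.
\end{equation}
Time integrals below are Riemann integrals in $E$. They preserve inequalities on any ball, because the functions that are nonnegative on that ball form a closed convex cone.

\begin{prop}\label{prop:exist}
For each $u_0\in E_\theta^+$, the equation \eqref{eq:basic} has exactly one solution with values in $E_\theta^+$. It satisfies
\begin{equation}\label{eq:duhamel}
u(t)=e^{-\lambda t}u_0+\int_0^te^{-\lambda s}Mu(t-s)\,ds,\qquad t\geq0.
\end{equation}
\end{prop}

\begin{proof}
Let $\pi v:=(v\vee0)\wedge\theta$. The equation $u'=M\pi u-\lambda u$ has a globally Lipschitz right-hand side on $E$, hence a unique global solution with $u(0)=u_0$. This solution satisfies \eqref{eq:duhamel} with $M\pi$ in place of $M$, so $0\leq u(t)\leq\theta$ by \eqref{eq:Mbounds}. The two equations coincide on $E_\theta^+$.
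\end{proof}

From now on $u$ denotes this solution.

\section{Comparison principle}\label{sec:comparison}

The following argument is the usual one for local reactions; see e.g.\ \cite{Roq}.

\begin{prop}\label{prop:comparison}
Let $s,t\geq0$, and let $w\in C^1([0,t]\to E)$ take values in $E_\theta^+$. If $w'\leq Mw-\lambda w$ and $w(0)\leq u(s)$, then $w(t)\leq u(s+t)$.
\end{prop}

\begin{proof}
Write $v(\tau):=u(s+\tau)$ and $z:=w-v$. Since $w\vee v\in E_\theta^+$ and $(w\vee v)-v=z\vee0$, we have
\[
z'+\lambda z\leq Mw-Mv\leq M(w\vee v)-Mv\leq\Lambda\|z\vee0\|.
\]
As $z(0)\leq0$, integration gives $\|z(\tau)\vee0\|\leq\Lambda\int_0^\tau\|z(r)\vee0\|\,dr$ for $\tau\in[0,t]$. Gronwall's inequality yields $z\leq0$.
\end{proof}

\section{The hair-trigger effect: proofs of Theorems~\ref{thm:main} and~\ref{thm:approx}}\label{sec:ht}

We first establish \eqref{eq:keyintro} (Lemma~\ref{lem:key}). One application of it gives an exponentially small lower bound on a linearly growing ball (Lemma~\ref{lem:seed}). A second application turns this into a fixed positive lower bound near $t\m$ (Proposition~\ref{prop:level}). Until the proof of Theorem~\ref{thm:approx}, we assume \eqref{A1}--\eqref{A9}.

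Let $Av:=a*v$. The operators
\begin{equation}\label{eq:P}
P_t:=e^{tL}=e^{-\ka t}\sum_{n\geq0}\frac{(\ka t)^n}{n!}A^n,\qquad t\geq0,
\end{equation}
act on $E$ and on $L^\infty(\X)$, preserve order, and fix constants. Moreover, $P_tv(x)=\mathbb{E}\,v(x-X_t)$, where $X_t$ is the sum of a Poisson number, with mean $\ka t$, of independent jumps with density $a$. The only fact we need about $X_t$ is the weak law of large numbers:
\begin{equation}\label{eq:LLN}
\lim_{t\to\infty}\mathbb{P}\bigl(|X_t-t\m|\leq\eps t\bigr)=1,\qquad\eps>0.
\end{equation}
Indeed, by \eqref{A9} and dominated convergence, for each $\xi\in\X$,
\[
\mathbb{E}\,e^{i\xi\cdot X_t/t}=\exp\Bigl(\ka\int_\X t\bigl(e^{i\xi\cdot y/t}-1\bigr)a(y)\,dy\Bigr)\to e^{i\xi\cdot\m},\qquad t\to\infty.
\]
By L\'evy's continuity theorem, $X_t/t$ tends to the constant $\m$ in law, and hence in probability.

Set
\[
\gamma:=\frac\beta2,\qquad q:=\frac{\gamma}{l_\theta}.
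\]
By \eqref{A2} and \eqref{A3}, $\beta\leq l_\theta\theta$, so $q<\theta$; and $Gv\leq l_\theta q=\gamma$ for $v\in E_q^+$.

\begin{lem}\label{lem:key}
For all $s,t\geq0$,
\begin{equation}\label{eq:key}
u(s+t)\geq P_t\bigl((e^{\gamma t}u(s))\wedge q\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $f:=(e^{\gamma t}u(s))\wedge q\in E_q^+$ and $w(\tau):=e^{-\gamma(t-\tau)}P_\tau f$ for $\tau\in[0,t]$. Then $w$ takes values in $E_q^+$, so $\beta-Gw\geq\gamma$ and
\[
w'=Lw+\gamma w\leq Lw+w(\beta-Gw)=Mw-\lambda w.
\]
Also $w(0)=e^{-\gamma t}f\leq u(s)$. Proposition~\ref{prop:comparison} gives $P_tf=w(t)\leq u(s+t)$.
\end{proof}

Now let $u_0$ be nontrivial. By \eqref{A7}, translates of solutions are solutions, and the claim of Theorem~\ref{thm:main} is unaffected by a translation. We may therefore assume that
\[
u_0\geq\delta\1_{B_\delta}\quad\text{with}\quad0<\delta\leq\min\{q,\varrho/3\}.
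\]

\begin{lem}\label{lem:seed}
For every $V>0$ there is $C>0$ such that $u(s)\geq\delta e^{-Cs}$ on $B_{Vs}$ for all $s>0$.
\end{lem}

\begin{proof}
Let $n\geq1$ and $x\in B_{(n+1)\delta}$. The ball of radius $\delta$ about $\frac{n-1}{n+1}x$ lies in $B_{n\delta}\cap B_{3\delta}(x)$. Hence \eqref{A5} gives $A\1_{B_{n\delta}}\geq c\1_{B_{(n+1)\delta}}$, where $c$ is $\varrho$ times the volume of $B_\delta$. By induction,
\[
A^n\1_{B_\delta}\geq c^n\1_{B_{(n+1)\delta}},\qquad n\geq0.
\]
Put $N:=V/\delta$ and $n:=\lfloor Ns\rfloor$, so that $(n+1)\delta\geq Vs$ and $n!\leq(Ns)^n$. By \eqref{eq:key}, $u(s)\geq P_s(u_0\wedge q)\geq\delta P_s\1_{B_\delta}$. Keeping only the $n$-th term of \eqref{eq:P}, we obtain on $B_{Vs}$
\[
u(s)\geq\delta e^{-\ka s}\frac{(\ka cs)^n}{n!}\geq\delta e^{-\ka s}\Bigl(\frac{\ka c}{N}\Bigr)^n\geq\delta e^{-Cs},
\]
with $C:=\ka+N\,|\ln(\ka c/N)|$.
\end{proof}

\begin{prop}\label{prop:level}
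There is $\nu>0$ such that $u(t)\geq q/2$ on $B_{\nu t}(t\m)$ for all large~$t$.
\end{prop}

\begin{proof}
Take $C$ from Lemma~\ref{lem:seed} with $V:=|\m|+2$, and put $\eps:=\gamma/(2C)$. For large~$t$,
\[
e^{\gamma t}u(\eps t)\geq\delta e^{\gamma t/2}\geq q\quad\text{on }B_{V\eps t}.
\]
Therefore \eqref{eq:key} with $s=\eps t$ gives
\[
u\bigl(x,(1+\eps)t\bigr)\geq q\,P_t\1_{B_{V\eps t}}(x)=q\,\mathbb{P}\bigl(|x-X_t|\leq V\eps t\bigr).
\]
If $|x-(1+\eps)t\m|\leq\eps t$ and $|X_t-t\m|\leq\eps t$, then $|x-X_t|\leq\eps t+\eps t|\m|+\eps t=V\eps t$. By \eqref{eq:LLN}, it follows that $u((1+\eps)t)\geq q/2$ on $B_{\eps t}((1+\eps)t\m)$ for large $t$. This is the claim, with $\nu=\eps/(1+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be the supremum of the numbers $r$ with the following property:
\begin{equation}\label{eq:level}
\text{for each $R>0$, one has $u(t)\geq r$ on $B_R(t\m)$ for all large $t$.}
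\end{equation}
Then $0<\sigma\leq\theta$ by Proposition~\ref{prop:level}, and it suffices to show that $\sigma=\theta$.

Suppose that $\sigma<\theta$. By \eqref{A8}, the constant $M\sigma=\lambda\sigma+\sigma(\beta-G\sigma)$ exceeds $\lambda\sigma$. Choose $\sigma'$ and then $h>0$ such that
\[
\lambda\sigma<\lambda\sigma'<M\sigma,\qquad(1-e^{-\lambda h})\sigma'>\sigma.
\]
By the definition of $\sigma$, the functions $v_t:=(T_{-t\m}u(t))\wedge\sigma\in E_\theta^+$ tend to $\sigma$ locally uniformly as $t\to\infty$. So do the functions $a*v_t$, because $a$ is integrable and $0\leq v_t\leq\sigma$. Together with \eqref{A6}, this shows that $Mv_t\to M\sigma$ locally uniformly. By \eqref{A7} and \eqref{A4},
\[
T_{-t\m}Mu(t)=MT_{-t\m}u(t)\geq Mv_t.
\]
Hence, for each $R>0$, we have $Mu(t)\geq\lambda\sigma'$ on $B_{R+h|\m|}(t\m)$ for all large $t$.

For $0\leq s\leq h$, the ball $B_{R+h|\m|}((t-s)\m)$ contains $B_R(t\m)$. Thus, by \eqref{eq:duhamel} and \eqref{eq:Mbounds}, for all large $t$,
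\[
u(t)\geq\int_0^he^{-\lambda s}Mu(t-s)\,ds\geq(1-e^{-\lambda h})\sigma'\quad\text{on }B_R(t\m).
\]
So \eqref{eq:level} holds with $r=(1-e^{-\lambda h})\sigma'>\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $u_n$ be the solution to \eqref{eq:basic} with $a_n,\ka_n,G_n$ in place of $a,\ka,G$ and with the nontrivial initial condition $u_0\wedge\theta_n$. By Proposition~\ref{prop:exist}, it takes values in $E_{\theta_n}^+\subset E_\theta^+$. Then \eqref{A11} gives $u_n'\leq Mu_n-\lambda u_n$, so $u_n\leq u\leq\theta$ by Proposition~\ref{prop:comparison}. Theorem~\ref{thm:main}, applied to $u_n$, yields
\[
\lim_{t\to\infty}\essinf_{x\in K}u_n(x+t\m_n,t)=\theta_n\geq\theta-\frac1n,
\]
which proves the inequalities. Letting $n\to\infty$ gives the last assertion.
\end{proof}

\begin{rem}\label{rem:even}
If \eqref{A1}--\eqref{A8} hold and $a$ is even, then \eqref{eq:main} holds with $\m=0$, with no moment condition. To see this, choose $R\geq\varrho$ such that $\tilde\ka:=\ka\int_{B_R}a(y)\,dy>m$, and define the probability density $\tilde a$ by $\tilde\ka\tilde a=\ka a\1_{B_R}$. It satisfies \eqref{A5} and \eqref{A9} and has mean zero. Build $P_t$ from $\tilde\ka$ and $\tilde a$, and take $\gamma:=(\tilde\ka-m)/2$ and $q:=\gamma/l_\theta$. The function $w$ in the proof of Lemma~\ref{lem:key} then satisfies
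\[
w'=\tilde\ka\,\tilde a*w-(m+\gamma)w\leq\ka\,a*w-mw-w\,Gw,
\]
so \eqref{eq:key} remains true. Lemma~\ref{lem:seed} and Proposition~\ref{prop:level} depend on the equation only through \eqref{eq:key}, so they hold with $\m=0$. The rest of the proof of Theorem~\ref{thm:main} uses nothing about $\m$ beyond Proposition~\ref{prop:level}.
\end{rem}

\end{document}
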